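\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\length}{length}

\title{Translating Stably Irreducible Sheaves on Kodaira Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

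\maketitle

\begin{abstract}
On a primary Kodaira surface, the stably irreducible sheaves with fixed rank, determinant and second Chern class form a compact holomorphic symplectic manifold. A theorem of Boulter states that, in rank two and positive dimension, this manifold is not K\"ahler and has no simply connected component. This paper gives a short proof, valid for every component and every rank at least two, by attaching to each sheaf a divisor on the base of the elliptic fibration and showing that this divisor can be translated.
\end{abstract}

\tableofcontents

\section{Introduction}

The first examples of compact holomorphic symplectic manifolds without K\"ahler metrics are the primary Kodaira surfaces, which are principal elliptic bundles $\pi:X\to B$ over an elliptic curve. Examples of higher dimension can be built from them. These include the Douady spaces of points \cite{Beau}, the simply connected Bogomolov--Guan manifolds \cite{Bog,Guan}, and Toma's moduli spaces $\mc M_{r,\delta,c_2}(X)$ of stably irreducible sheaves with rank $r$, determinant $\delta$ and second Chern class $c_2$ \cite{Toma}. In rank two, Aprodu, Moraru and Toma identified the two-dimensional moduli spaces as Kodaira surfaces \cite{AMT}. Boulter's theorem \cite[Theorem 1.1]{Bou} states that the rank-two moduli spaces of any positive dimension are non-K\"ahler and that none of their components is simply connected.

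Boulter's argument, the only earlier one known to us, has two cases. In dimension two it quotes \cite{AMT}, where the moduli space is described by spectral curves and Prym varieties, and complex tori are excluded by a case analysis using Teleman's work on families of bundles \cite{TelFam}. In higher dimensions it uses the existence of a bundle $E$ with second Chern class $c_2-1$ to embed the non-K\"ahler threefold $\mathbb P(E)$ in one component of the moduli space. Loops in $\mathbb P(E)$ are then detected by the graph map of Br\^inz\u anescu and Moraru \cite{BrMor}, whose target is shown to be a projective bundle over $B$.

In this paper we replace both cases by one construction, which starts from an arbitrary point of the moduli space. It needs no existence or classification theorem for bundles on $X$, no description of the space of spectral curves, and no result of \cite{AMT} or \cite{Bou}. Like those papers, we take from Toma that the moduli space is a compact manifold. The other tools are general facts about coherent sheaves and Weil's criterion for a bundle on a curve to have a holomorphic connection.

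In section \ref{Divisor}, we attach to each sheaf $E$ an effective divisor $D(E)$ on $B$, whose degree $m$ is the dimension of the moduli space. We show that $D$ is a holomorphic map to $\Sym^m(B)$ which pulls an ample class back to zero. In section \ref{Translate}, we show that $D(E)$ can be moved by any small translation of $B$. Such a translation lifts to $X$ over a disc and over the complement of a smaller disc, and the two pull-backs of $E$ can be glued by parallel transport. In section \ref{Applications}, these two facts give the main result, whose case $r=2$ contains Boulter's theorem:

\begin{theorem}\label{main}
Let $X$ be a primary Kodaira surface, $r\geq 2$, $\delta\in\Pic(X)$ and $c_2\in\Z$. Suppose that $\mc M_{r,\delta,c_2}(X)$ has positive dimension and contains a stably irreducible sheaf. Then every connected component $M$ of $\mc M_{r,\delta,c_2}(X)$ is a compact complex manifold such that
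\begin{enumerate}
\item[i.] $\pi_1(M)$ surjects onto $\Z^2$, so $M$ is not simply connected;
\item[ii.] $M$ has no K\"ahler metric.
\end{enumerate}
\end{theorem}

Several of the ideas have earlier sources. Mapping the moduli space to $B$ by restricting sheaves to the fibres of $\pi$ is the approach of \cite{AMT,Bou}, and for a vector bundle $E$ our divisor is a horizontal slice of the spectral curve of $\sEnd(E)$, constructed as in \cite{BrMor}. The determinants in section \ref{Divisor} are a version of the theta functions used by Donaldson, Le Potier and Li (see \cite[Chapter 8]{HL}). The variation of determinant line bundles under flat twists on a non-K\"ahler surface was studied by Teleman \cite{TelDet}. Our obstruction to a K\"ahler metric is the classical one for $X$ itself, and a related obstruction for Bogomolov--Guan manifolds appears in \cite{KR}.

\section{Preliminaries}\label{Prelim}

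\subsection{Stably Irreducible Sheaves}

Throughout, $X$ is a primary Kodaira surface. Its canonical bundle is trivial and $\chi(\mc O_X)=0$ \cite{BHPV}.

\begin{definition}
A torsion-free coherent sheaf $E$ of rank $r$ on $X$ is \emph{irreducible} if it has no coherent subsheaf of rank strictly between $0$ and $r$. It is \emph{stably irreducible} if all torsion-free sheaves with the same rank and Chern classes as $E$ are irreducible.
\end{definition}

Irreducible sheaves are stable for every Gauduchon metric, and in particular simple. For the invariants of a stably irreducible sheaf, the moduli space $\mc M_{r,\delta,c_2}(X)$ of stable sheaves therefore consists of all torsion-free sheaves with these invariants. It is an open subspace of the moduli space of simple sheaves with determinant $\delta$ \cite{KO,Toma}. Thus universal families exist locally on it, and any two are locally isomorphic. Moreover, a flat deformation of one of its points over a disc, with constant determinant, defines a holomorphic map from a smaller disc to $\mc M_{r,\delta,c_2}(X)$.

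\begin{proposition}[Toma \cite{Toma}]\label{compact}
If $(r,\delta,c_2)$ are the invariants of a stably irreducible sheaf of rank $r\geq 2$, then $\mc M_{r,\delta,c_2}(X)$ is a compact complex manifold of dimension
$$m:=2rc_2-(r-1)c_1(\delta)^2.$$
\end{proposition}

\begin{remark}
Toma's hypothesis is that semistable bundles of rank $r$, with first Chern class $c_1(\delta)$ and second Chern class at most $c_2$, are stable. It holds here: a bundle violating it would be reducible, and so would a subsheaf of finite colength with second Chern class exactly $c_2$.
\end{remark}

From now on we fix such invariants with $m>0$, and a connected component $M$ of $\mc M_{r,\delta,c_2}(X)$.

\subsection{Flat Line Bundles on Kodaira Surfaces}

We use the standard presentation $X=\Theta^*/\langle\tau\rangle$. Here $\Theta$ is a line bundle of positive degree on $B=\C/\Lambda$, $\Theta^*$ is the set of its non-zero vectors, and $|\tau|>1$. We write $T_b=\pi^{-1}(b)$ for $b\in B$ and $X_U=\pi^{-1}(U)$ for $U\subseteq B$.

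For $\gamma\in\C^*$, let $L_\gamma$ be the quotient of $\Theta^*\times\C$ by $(x,y)\sim(\tau x,\gamma y)$. These line bundles form a holomorphic family over $\C^*$ with $L_1=\mc O_X$, so $c_1(L_\gamma)=0$. They satisfy $L_\gamma\otimes L_{\gamma'}=L_{\gamma\gamma'}$, and a Laurent expansion shows that $L_\gamma|_{T_b}$ has a non-zero section only if $\gamma\in\tau^\Z$. The map $(x,y)\mapsto yx$ gives
\begin{equation}\label{theta}
L_{\tau^{-1}}\cong\pi^*\Theta .
\end{equation}
In particular the class of a fibre is torsion, so every coherent sheaf on $X$ has degree zero on a general fibre. We set
$$S:=\{\gamma\in\C^*:\gamma^r\notin\tau^\Z\}.$$
This is the complement of a closed discrete subset of $\C^*$, so it is connected. It is preserved by inversion and by multiplication by $\tau^{\pm1}$.

\section{The Divisor Map}\label{Divisor}

\subsection{The Divisor of an Irreducible Sheaf}

\begin{lemma}\label{vanish}
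Let $E\in M$ and $\gamma\in S$, and let $G$ be either $E$ or $\sHom(E,E\otimes L_\gamma)$. Then $\pi_*G=0$ and $R^1\pi_*G$ has finite length.
\end{lemma}

\begin{proof}
Suppose that $\pi_*G\neq0$. Since $\Theta$ is ample, $G\otimes\pi^*\Theta^k$ has a non-zero section for some $k$. If $G=E$, this gives a rank-one subsheaf of $E$, which is impossible. In the other case, by \eqref{theta}, it gives a non-zero map $f:E\to E\otimes L_{\beta}$ with $\beta=\gamma\tau^{-k}\in S$. By irreducibility $f$ has rank $r$, so $\det f$ is a non-zero section of $L_{\beta^r}$ on a general fibre. This contradicts $\beta\in S$.

Thus $\pi_*G=0$. For general $b$, the bundle $G|_{T_b}$ has degree zero, so $h^1(G|_{T_b})=h^0(G|_{T_b})=0$. Hence the coherent sheaf $R^1\pi_*G$ has rank zero.
\end{proof}

For $\gamma\in S$, the lemma and Serre duality show that $\Hom(E,E\otimes L_\gamma)$ and $\Ext^2(E,E\otimes L_\gamma)=\Hom(E,E\otimes L_{\gamma^{-1}})^*$ vanish. Since $c_1(L_\gamma)=0$, Riemann--Roch gives
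\begin{equation}\label{dim}
\dim\Ext^1(E,E\otimes L_\gamma)=-\chi(E,E)=m .
\end{equation}

Fix $\alpha\in S$ for the rest of the paper. Let
$$F_E:=\sExt^1_\pi(E,E\otimes L_\alpha)$$
be the sheaf on $B$ associated to the presheaf $U\mapsto\Ext^1_{X_U}(E,E\otimes L_\alpha)$.

\begin{lemma}\label{finite}
The sheaf $F_E$ has length $m$, and there are isomorphisms
\begin{equation}\label{leray}
\Ext^1(E,E\otimes L_\alpha\otimes\pi^*A)\cong H^0(B,F_E\otimes A),
\end{equation}
natural in the line bundle $A$ on $B$.
\end{lemma}

\begin{proof}
Put $G=\sHom(E,E\otimes L_\alpha)$. As the fibres of $\pi$ are curves, the local-to-global spectral sequence gives an exact sequence
$$0\to R^1\pi_*G\to F_E\to\pi_*\sExt^1(E,E\otimes L_\alpha)\to0 .$$
The first term has finite length by Lemma \ref{vanish}. So does the last, because $E$ is locally free outside a finite set. Since $\pi_*G=0$, the Leray spectral sequence $H^p(B,\sExt^q_\pi)\Rightarrow\Ext^{p+q}$ and the projection formula give \eqref{leray}. Taking $A=\mc O_B$ and using \eqref{dim}, we find that the length of $F_E$ is $m$.
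\end{proof}

\begin{definition}
The \emph{divisor} of $E\in M$ is
$$D(E):=\sum_{b\in B}\length\big((F_E)_b\big)\,[b]\ \in\ \Sym^m(B).$$
\end{definition}

By construction, the part of $D(E)$ in an open set $U$ depends only on $E|_{X_U}$. Since $E$ occurs in both arguments of $\sExt^1_\pi$, tensoring $E$ by a line bundle does not change $F_E$.

\subsection{Divisors in Families}

We use the base change theorem for Ext in the following form.

\begin{proposition}[B\u anic\u a--Putinar--Schumacher \cite{BPS}]\label{basechange}
Let $Y$ be a complex manifold, and let $\mc E,\mc G$ be coherent sheaves on $X\times Y$ which are flat over $Y$. If $\dim\Ext^1(\mc E_y,\mc G_y)$ is independent of $y$, then the relative $\sExt^1$ sheaf on $Y$ is locally free and commutes with base change.
\end{proposition}

Let $V=H^0(B,\Theta^3)$, and let $P$ be the projective space of non-zero homogeneous polynomials of degree $m$ on $V$, up to scalars. Taking Chow forms defines a holomorphic map
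$$\Ch:\Sym^m(B)\to P,\qquad [b_1]+\dots+[b_m]\mapsto\big(s\mapsto s(b_1)\cdots s(b_m)\big).$$
It is injective, because $\Theta^3$ is very ample and polynomials factor uniquely.

\begin{proposition}\label{chow}
The map $D:M\to\Sym^m(B)$ is holomorphic, and $\Phi:=\Ch\circ D$ satisfies $c_1(\Phi^*\mc O_P(1))=0$.
\end{proposition}

\begin{proof}
The spaces $\Ext^1(E,E\otimes L_\gamma)$ are the fibres of a holomorphic vector bundle $W$ of rank $m$ on $M\times S$. Locally over $M$, this follows from \eqref{dim} and Proposition \ref{basechange}, applied to a universal family. The local bundles glue, because an isomorphism between simple sheaves is unique up to a scalar, and scalars act trivially on $\Ext^1(E,E\otimes L_\gamma)$ by conjugation. Let $W_\gamma$ be the restriction of $W$ to $M\times\{\gamma\}$.

Put $\beta=\alpha\tau^{-3}\in S$. Since $S$ is connected, the line bundle
$$N:=\det W_\beta\otimes(\det W_\alpha)^{-1}$$
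has $c_1(N)=0$. On the other hand $L_\beta\cong L_\alpha\otimes\pi^*\Theta^3$, so multiplication by $s\in V$ defines a bundle map $\mu_s:W_\alpha\to W_\beta$, linear in $s$. Thus $s\mapsto\det\mu_s$ is a homogeneous polynomial of degree $m$ whose coefficients are holomorphic sections of $N$.

Let $E\in M$, with $D(E)=[b_1]+\dots+[b_m]$, and trivialize $\Theta^3$ near the points $b_j$. By \eqref{leray}, the map $\mu_s$ at $E$ becomes multiplication by $s$ on $H^0(B,F_E)$. In a basis adapted to a composition series of $F_E$, it is triangular with diagonal entries $s(b_j)$. Hence
$$\det\mu_s(E)=s(b_1)\cdots s(b_m).$$
It follows that the coefficients of $\det\mu_s$ have no common zero on $M$, and that the holomorphic map to $P$ which they define is $\Phi$. In particular $\Phi^*\mc O_P(1)\cong N$.

Finally, since $\Ch$ is injective, the graph of $D$ is the compact analytic set $\{(E,Z):\Phi(E)=\Ch(Z)\}$. Its projection to the manifold $M$ is a holomorphic homeomorphism, and so is biholomorphic by the Riemann extension theorem. Therefore $D$ is holomorphic.
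\end{proof}

\section{Translations along the Base}\label{Translate}

The group $\C$ acts on $X$ by $x\mapsto e^wx$, and its orbits are the fibres of $\pi$. We first lift this action to a given sheaf over a small disc in $B$, using the following classical criterion.

\begin{proposition}[Weil; see \cite{Atiyah}]\label{weil}
A holomorphic vector bundle on a compact Riemann surface has a holomorphic connection if and only if all its direct summands have degree zero.
\end{proposition}

\begin{lemma}\label{transport}
For every $E\in M$ there is a disc $U\subset B$ such that $E|_{X_U}$ is a vector bundle and the action of $\C$ on $X_U$ lifts to a holomorphic linear action on it.
\end{lemma}

\begin{proof}
By Lemma \ref{vanish}, after removing finitely many points of $B$ we may assume that $E$ and $R^1\pi_*\sEnd(E)$ are locally free and that $R^1\pi_*E=0$. Let $U$ be a disc avoiding these points. Both direct images commute with base change over $U$, as the fibres are curves.

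For $b\in U$ we have $H^1(T_b,E|_{T_b})=0$, so by Riemann--Roch every direct summand of $E|_{T_b}$ has non-negative degree. The total degree is zero, so every summand has degree zero. By Proposition \ref{weil}, $E|_{T_b}$ has a holomorphic connection.

The obstruction to a holomorphic connection on $E|_{X_U}$ along the fibres of $\pi$ is the relative Atiyah class. Since $\Omega^1_{X/B}$ is trivial and $U$ is Stein, this class lies in
$$H^1(X_U,\sEnd(E))=H^0(U,R^1\pi_*\sEnd(E)).$$
It is thus a section of a vector bundle on $U$. Its value at each $b$ is the Atiyah class of $E|_{T_b}$, which is zero. Hence the connection exists, and parallel transport along the orbits $w\mapsto e^wx$ lifts the action.
\end{proof}

\begin{proposition}\label{move}
Let $E\in M$, with $D(E)=[b_1]+\dots+[b_m]$. There is a holomorphic map $t\mapsto E_t$ from a neighbourhood of $0\in\C$ to $M$ such that $E_0=E$ and
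$$D(E_t)=[b_1-t]+\dots+[b_m-t].$$
\end{proposition}

\begin{proof}
Let $U_1=\{|z|<3\varepsilon\}$ be a disc as in Lemma \ref{transport}, where $z$ is the flat coordinate of $B=\C/\Lambda$ centred at a point $b_0$. Let $U_2=B\setminus\{b_0\}$. The smaller open sets
$$U_1'=\{|z|<2\varepsilon\},\qquad U_2'=B\setminus\{|z|\leq\varepsilon\}$$
cover $B$, and $U_i'+t\subseteq U_i$ for all $t$ in $\mathbb D=\{|t|<\varepsilon\}$.

Each $U_i$ is a non-compact Riemann surface, so $\Theta$ has a nowhere vanishing holomorphic section $\sigma_i$ on it. Write $\sigma_2=u\sigma_1$ on $U_1\cap U_2$. Translation by $t$ lifts to the open embeddings
$$g_{i,t}:X_{U_i'}\to X_{U_i},\qquad [y\,\sigma_i(b)]\mapsto[y\,\sigma_i(b+t)]\quad(y\in\C^*).$$
For $x$ above $b\in U_1'\cap U_2'$, the two lifts are related by
$$g_{2,t}(x)=\frac{u(b+t)}{u(b)}\,g_{1,t}(x)=e^{w(b,t)}g_{1,t}(x),\qquad
w(b,t):=\int_0^t\frac{u'(b+\zeta)}{u(b+\zeta)}\,d\zeta .$$
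Both points lie in $X_{U_1}$. The action of $w(b,t)$ given by Lemma \ref{transport} is therefore an isomorphism $g_{1,t}^*E\to g_{2,t}^*E$ over $U_1'\cap U_2'$. It is holomorphic in $(x,t)$ and is the identity for $t=0$.

Gluing by this isomorphism gives a coherent sheaf $\mc E'$ on $X\times\mathbb D$ with $\mc E'_0=E$. It is flat over $\mathbb D$, since the local biholomorphisms $(x,t)\mapsto(g_{i,t}(x),t)$ identify it with the constant family. The maps $g_{i,t}$ are induced by $\C^*$-equivariant maps of open subsets of $\Theta^*$, so they preserve $L_\alpha$. Hence on each $U_i'$ the sheaf $F_{\mc E'_t}$ is the pull-back of $F_E$ by $b\mapsto b+t$, and its divisor is $\sum_j[b_j-t]$.

It remains to correct the determinant. The line bundle $\delta\otimes(\det\mc E')^{-1}$ on $X\times\mathbb D$ is trivial on $X\times\{0\}$, so its first Chern class is zero. By the exponential sequence it has an $r$-th root $\mc R$. After dividing $\mc R$ by the pull-back of $\mc R_0$, whose $r$-th power is trivial, we may assume $\mc R_0=\mc O_X$. Then $E_t:=\mc E'_t\otimes\mc R_t$ is a flat deformation of $E$ with determinant $\delta$, so for small $t$ it defines a holomorphic map to $M$. Since $F_{E_t}=F_{\mc E'_t}$, the divisor $D(E_t)$ is as claimed.
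\end{proof}

\section{Applications}\label{Applications}

\subsection{The Topology of the Moduli Spaces}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compact}, $M$ is a compact complex manifold of dimension $m>0$.

i. Let $a(E)\in B$ be the sum of the points of $D(E)$ in the group $B$. The map $a:M\to B$ is holomorphic by Proposition \ref{chow}. It is a submersion, because the family of Proposition \ref{move} satisfies
$$a(E_t)=a(E)-mt .$$
Let $\Gamma\subseteq\Lambda=\pi_1(B)$ be the image of $\pi_1(M)$. Then $a$ lifts to a submersion $M\to\C/\Gamma$, whose image is both open and compact. So $\C/\Gamma$ is compact, and $\Gamma\cong\Z^2$.

ii. Since $D$ is not constant and $\Ch$ is injective, $\Phi:M\to P$ is not constant. The pull-back $\eta$ of the Fubini--Study form by $\Phi$ is thus a non-zero semi-positive $(1,1)$-form on $M$. It is exact by Proposition \ref{chow}. If $\omega$ were a K\"ahler form on $M$, then $\int_M\eta\wedge\omega^{m-1}$ would be positive, and also zero by Stokes' theorem.
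\end{proof}

\begin{remark}
By Ehresmann's theorem, $a$ makes $M$ a differentiable fibre bundle over $B$. In particular, every component of $\mc M_{r,\delta,c_2}(X)$ has topological Euler characteristic zero.
\end{remark}

\subsection{Further Questions}

The map $D$ plays the role that the projection $X^{[n]}\to\Sym^n(B)$ plays for a Douady space of points. Boulter asks whether the moduli spaces are deformation equivalent to Douady spaces of points on Kodaira surfaces \cite{Bou}. Our argument does not decide this, and it does not show that the moduli spaces are connected. A natural next step would be to compare the fibres of $a$ with those of the summation map $X^{[n]}\to B$, from which the Bogomolov--Guan manifolds are constructed \cite{Bog}.

\end{document}
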